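\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact tradeoffs between loss and error tolerance in quantum computing schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Encodings that protect against qubit loss are known to amplify depolarizing noise. We determine how much of this tradeoff is unavoidable. At loss rate $\varepsilon$ and depolarizing rate $p$, an ideally encoded qubit can be read out reliably by single-qubit measurements if and only if $(1-\varepsilon)(1-p)^2>1/2$. The limit holds for every code and every adaptive choice of measurements, and fixed $X$ and $Z$ measurements attain it. For unrestricted decoders we find the exact threshold for loss combined with independent bit and phase flips, and improve the no-cloning bound for loss combined with depolarization. Finally, we show that joint measurements on three qubits outperform all single-qubit strategies. This raises the best lower bound on the quantum capacity threshold of the depolarizing channel from a total error probability of $0.21967$ to $0.22125$.
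\end{abstract}

\maketitle

A photonic quantum computer must cope with two kinds of fault. Lost qubits and failed gates are heralded, while depolarizing errors are not. Tree clusters \cite{Varnava} and parity states \cite{Parity} deal well with the first kind. Trees tolerate any loss rate below the no-cloning limit of $1/2$, using only single-qubit measurements.

Rohde, Ralph and Munro \cite{RRM} showed that these schemes magnify depolarizing noise, and that repairing this costs loss tolerance. They argued from examples that such schemes are confined to modest loss rates. Later work mapped the tradeoff numerically for topological codes \cite{Stace} and graph codes \cite{Bell}. These results concern particular families of codes. They do not tell us what the best possible scheme can do.

More is known when the decoder may act on all qubits jointly. Ahmed \emph{et al.} \cite{Ahmed} recently related qubit channels, with or without loss, to bosonic Gaussian channels. Their results give positive quantum capacity when $(1-\varepsilon)(1-p)^2>1/2$. Here $\varepsilon$ is the loss rate, and surviving qubits undergo $\rho\mapsto(1-p)\rho+pI/2$. Without loss this reaches a total Pauli error probability of $3p/4=0.2196699$, the best previous value we know of. The argument uses collective decoding, and it does not show that the condition is necessary.

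We prove that this same condition is the exact threshold for schemes based on single-qubit measurements, in the noise model of Ref.~\cite{RRM}. We then improve both the lower and the upper bounds for collective decoding.

We first state the model and the results. Next we describe a principle by which errors can be traded for loss, and derive all of our impossibility results from it. We then give a code construction and apply it to two examples, the first using single-qubit measurements and the second using three-qubit measurements.

As in Ref.~\cite{RRM}, encoded states are prepared perfectly and noise then acts independently on each qubit. We allow somewhat more general noise. Each qubit draws a heralded label from a fixed finite distribution. It then undergoes a label-dependent Pauli channel, which multiplies its Bloch components by $(s_x,s_y,s_z)$ with $|s_y|\le\min(s_x,s_z)$. Any one Pauli channel takes this form in suitable input and output bases. Loss is the label $(0,0,0)$, a gate failure that measures the qubit in the $Z$ basis is $(0,0,1)$, and depolarization has $s_x=s_y=s_z=s=1-p$. Averaging over labels, define
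\begin{equation}
a=\E\,s_x^2,\qquad b=\E\,s_z^2. \label{ab}
\end{equation}

A \emph{scheme} consists of an encoding of one logical qubit and two readouts, one for logical $X$ and one for logical $Z$. Each readout sees all the labels and returns $\pm1$. The effective error rates $p_X$ and $p_Z$ are the probabilities of a wrong answer, averaged over the two eigenstates concerned. The noise is \emph{tolerable} if there are schemes with both rates arbitrarily small. A readout is \emph{local} if it measures the qubits one at a time, each once. The measurements can be arbitrary POVMs, and both they and their order can depend on all earlier results.

For unrestricted readouts, tolerable noise is the same as positive quantum capacity. In one direction, positive capacity lets us decode a qubit and then measure it. In the other, encode half of a Bell pair. The uncertainty relation $H(X|B)+H(Z|B)\ge1+H(R|B)$ for the other half $R$ \cite{Berta}, with Fano's inequality, shows that the coherent information is at least $1-h_2(p_X)-h_2(p_Z)$, where $h_2$ is the binary entropy. Positive coherent information implies positive capacity \cite{Devetak}.

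Our results are as follows.

(i) The noise is tolerable with local readouts if and only if $a+b>1$. For loss and depolarization this reads
\begin{equation}
(1-\varepsilon)(1-p)^2>\tfrac12. \label{main}
\end{equation}
When $a+b>1$, it is enough to measure every qubit in $X$ or every qubit in $Z$. When $a+b\le1$, every local scheme obeys
\begin{equation}
(1-2p_X)^2+(1-2p_Z)^2\le1, \label{floor}
\end{equation}
so one effective error rate exceeds $14.6\%$ however large the code.

(ii) If bit and phase flips are independent, meaning $s_y=s_xs_z$ for each label, then (i) also holds for unrestricted readouts. In particular, loss together with flip rates $q_X,q_Z\le1/2$ has positive quantum capacity exactly when
\begin{equation}
(1-\varepsilon)\left[(1-2q_X)^2+(1-2q_Z)^2\right]>1. \label{xz}
\end{equation}

(iii) For loss and depolarization, every scheme, local or not, obeys Eq.~(\ref{floor}) if
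\begin{equation}
6(1-\varepsilon)(1-p)^2\le3-p. \label{upper}
\end{equation}

(iv) Readouts that measure three qubits at a time tolerate noise outside the region (\ref{main}). At $\varepsilon=0$ they tolerate $p=0.295$, so the depolarizing channel has positive capacity at $3p/4=0.22125$.

The new content of (ii) is necessity when loss and both kinds of flip are present. Sufficiency of Eq.~(\ref{xz}) for collective decoding follows from Ref.~\cite{Ahmed}. That paper also settles the lossless case, and notes that the case of one kind of flip, the dephrasure channel \cite{Dephrasure}, was already known.

We now explain how errors are traded for loss. Classically, a bit whose mean is shrunk by a factor $s$ is no more informative than a perfect bit delivered with probability $s^2$ \cite{SDPI}. Our quantum version reproduces the mean of an observable without increasing its second moment. That way of comparing channels is due to Zhu and Wang \cite{ZhuWang} (see also Ref.~\cite{Hirche}), who compared a receiver with its environment. We compare the receiver with one who suffers only heralded faults.

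Give each qubit an independent, identically distributed \emph{type}: full, $x$, $y$, $z$ or none. On a full qubit all operators are allowed. On a qubit of type $j\in\{x,y,z\}$ we allow the span of $I$ and $\sigma_j$, and on a qubit of type none only multiples of $I$. An operator \emph{respects} the types if it is a sum of products of allowed operators. Suppose a readout has mean output $\Tr\rho A$, where $\rho$ is the state before the noise. A \emph{surrogate} for it is a random Hermitian operator $G$, drawn jointly with the types and respecting them, such that
\begin{equation}
\E\,G=A,\qquad \E\,G^2\le I. \label{surrogate}
\end{equation}
The principle is this: \emph{if both readouts have surrogates with the same type distribution, and $\Pr(\mathrm{full})\le\Pr(\mathrm{none})$, then Eq.~(\ref{floor}) holds.}

To prove it, draw a pair of types for each qubit. Take (full, none) and (none, full) with probability $\Pr(\mathrm{full})$ each, $(j,j)$ with probability $\Pr(j)$, and (none, none) otherwise. Both marginals are correct. Draw $G_X$ conditionally on the first types and $G_Z$ conditionally on the second. These operators commute, so both can be measured on the noiseless encoded state.

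The whole procedure, including the encoding, is a POVM $\{w_k(I+\vec m_k\cdot\vec\sigma)\}$ on the logical qubit, with $\sum_kw_k=1$ and $|\vec m_k|\le1$. Let $o_k$ be the value found for $G_X$ in outcome $k$. By Eq.~(\ref{surrogate}),
\[
1-2p_X=\sum_kw_ko_km_{k,x},\qquad \sum_kw_ko_k^2\le1.
\]
Cauchy--Schwarz gives $(1-2p_X)^2\le\sum_kw_km_{k,x}^2$. Adding the same bound for $Z$ proves Eq.~(\ref{floor}), which is Busch's condition for joint measurability \cite{Busch}.

It remains to find surrogates. We construct them for fixed labels and fixed random choices of the readout, and then average. A readout can be taken to act trivially on lost qubits, and these get type none. On the other qubits we may assume $s_x,s_z>0$. To see this, move the $s_j$ slightly towards $1/2$, keeping $s_y=s_xs_z$ in case (ii). The hypotheses are preserved by convexity, and the error rates of a fixed scheme change continuously.

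Consider unrestricted readouts first. For a qubit with Pauli channel $\mathcal N$, choose type full with probability $\alpha$, type $j$ with probability $\gamma_j$, and none otherwise. Define a random linear map $J$ by $J(I)=I$ and
\[
J(\sigma_j)=\begin{cases}\mu_j\sigma_j&\text{for type full},\\ \nu_j\sigma_j&\text{for type }j,\\ 0&\text{otherwise}.\end{cases}
\]
Suppose the real coefficients satisfy, for all distinct $j,k,l$,
\begin{equation}
\begin{gathered}
\alpha\mu_j+\gamma_j\nu_j=s_j,\qquad \alpha\mu_j^2+\gamma_j\nu_j^2=1,\\
\alpha\mu_j\mu_k=s_l.
\end{gathered}\label{rules}
\end{equation}
Then for all Pauli operators $P$ and $P'$,
\begin{equation}
\E\,J(P)=\mathcal N^\dagger(P),\quad \E\,J(P)J(P')=\mathcal N^\dagger(PP'). \label{mult}
\end{equation}
By independence and linearity, Eq.~(\ref{mult}) extends to arbitrary operators on many qubits, with $J$ and $\mathcal N$ replaced by tensor products. A readout is a POVM $(I\pm O)/2$ with $O^2\le I$, so $J(O)$ is a surrogate. The principle applies when the label average of $2\alpha+\sum_j\gamma_j$ is at most $1$.

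For independent flips, Eq.~(\ref{rules}) is solved by
\begin{equation}
\begin{gathered}
\alpha=s_x^2s_z^2,\qquad \mu_j=\nu_j=1/s_j,\qquad\gamma_y=0,\\
\gamma_x=s_x^2(1-s_z^2),\qquad \gamma_z=s_z^2(1-s_x^2).
\end{gathered}\label{solxz}
\end{equation}
The remaining probability is $(1-s_x^2)(1-s_z^2)\ge0$, and $2\alpha+\sum_j\gamma_j=s_x^2+s_z^2$. This proves necessity in (ii).

For depolarization, take
\begin{align*}
\alpha&=\frac{9s^3}{(2+s)^2},& \gamma_j&=\frac{4s^2(1-s)}{(2+s)^2},\\
\mu_j&=\frac{2+s}{3s},& \nu_j&=\frac{2+s}{2s}.
\end{align*}
The remaining probability is $(1-s)(4+8s-3s^2)/(2+s)^2\ge0$, and $2\alpha+\sum_j\gamma_j=6s^2/(2+s)$. Multiplying by the survival probability $1-\varepsilon$ proves (iii).

Local readouts admit better surrogates. Suppose first that qubit $i$ has its Bloch vector shrunk uniformly by $d_i>0$. Let the set $S$ contain each $i$ independently with probability $d_i^2$. We claim that there are Hermitian operators $K_S$, acting only on $S$, which satisfy Eq.~(\ref{surrogate}).

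The proof is by induction on the number of qubits. With no qubits, $K$ is the output itself. Otherwise, call the first qubit measured $1$, and write its POVM as $F_k^+=w_k(I+\vec m_k\cdot\vec\sigma)$. The operators $F_k^-=w_k(I-\vec m_k\cdot\vec\sigma)$ also form a POVM. Let $K_{k,S}$ be the operators that induction supplies for the rest of the readout after outcome $k$. For $S$ not containing $1$, put
\begin{gather*}
V_\pm=\sum_kF_k^\pm\otimes K_{k,S},\qquad K_S=\frac{V_++V_-}{2},\\
K_{S\cup\{1\}}=K_S+\frac{V_+-V_-}{2d_1}.
\end{gather*}
Note that $K_S$ acts trivially on qubit $1$. Averaging over whether qubit $1$ is included gives first and second moments
\[
\sum_\pm\frac{1\pm d_1}{2}V_\pm\qquad\text{and}\qquad\sum_\pm\frac{1\pm d_1}{2}V_\pm^2.
\]
The first is $\sum_kw_k(I+d_1\vec m_k\cdot\vec\sigma)\otimes K_{k,S}$, whose average over $S$ is $A$. For the second, the Kadison--Schwarz inequality gives $V_\pm^2\le\sum_kF_k^\pm\otimes K_{k,S}^2$, whose average is at most $I$. This proves the claim.

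Now take a general label, with $s_z\ge s_x$ say. Its Bloch map factors into three steps: dephasing by $(s_x/s_z,s_x/s_z,1)$, uniform shrinking by $s_z$, and multiplication of the $y$ component by $s_y/s_x$. The last step need not be a physical channel. However, it maps single-qubit POVMs to POVMs, so it can be absorbed into the readout. The claim handles the second step and gives $K_S$. For the first step we use the map $J$ of Eq.~(\ref{solxz}), drawn independently of $S$. It assigns type full with probability $s_x^2/s_z^2$, and type $z$ otherwise.

By Eq.~(\ref{mult}), $J(K_S)$ is a surrogate, where qubits outside $S$ get type none. A qubit is now full with probability $\min(s_x^2,s_z^2)$ and none with probability $1-\max(s_x^2,s_z^2)$. The principle therefore applies whenever $a+b\le1$. This proves necessity in (i).

We next construct codes. A \emph{cell} is a fixed number of qubits with two chosen orthonormal states $\ket{v_0}$ and $\ket{v_1}$. Let $\ket{\phi(z)}=\ket{v_0}+z\ket{v_1}$, and let $\E_z$ denote expectation when this state is normalized and subjected to the noise. Suppose two measurements of the noisy cell have finitely many real outcomes $t_X$ and $t_Z$, and that for some constants $a$ and $b$, as $z\to0$,
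\begin{equation}
\begin{aligned}
\E_zt_X&=2a\re z+O(|z|^2),&\E_zt_X^2&=a+O(|z|),\\
\E_zt_Z&=2b\im z+O(|z|^2),&\E_zt_Z^2&=b+O(|z|).
\end{aligned}\label{cell}
\end{equation}
We show that \emph{if $a+b>1$, the noise is tolerable with readouts that measure $t_X$ on every cell or $t_Z$ on every cell.}

The idea is to define two tests that both click on $\ket{v_0}^{\otimes n}$, and then to write this state as a difference of two vectors, each nearly invisible to one of the tests. The mechanism is modeled on Hardy's theorem that a function and its Fourier transform cannot both decay too quickly \cite{Hardy}. Like the codes of Ref.~\cite{Ahmed}, these vectors are permutation invariant. We work directly at finite $n$.

Take a block of $n$ cells and a constant $\kappa>0$, to be fixed below. For $j=X,Z$, the $j$-test \emph{clicks} if the sum of the $n$ outcomes $t_j$ has modulus at most $n\kappa$. Let $P_j$ be the corresponding POVM element on the block before the noise. Define the continuous function
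\begin{align*}
g_X(z)&=\ln\left[(1+|z|^2)\,\E_ze^{-2t_X\re z}\right]\\
&=|z|^2-2a(\re z)^2+O(|z|^3),
\end{align*}
and define $g_Z$ in the same way using $t_Z$, $b$ and $\im z$. For $|z|\le1/2$, Markov's inequality gives
\begin{equation}
\big\|P_j^{1/2}\ket{\phi(z)}^{\otimes n}\big\|^2\le e^{n[\kappa+g_j(z)]}. \label{chernoff}
\end{equation}

Put $g=\min(g_X,g_Z)$, and let $\langle\cdot\rangle$ denote the average over $\zeta=e^{i\theta}$. We need a function $f$, analytic on the closed unit disc, with
\begin{equation}
f(0)=0,\qquad|f|\le\tfrac12,\qquad\langle g(f)\rangle<0. \label{contour}
\end{equation}
For $0<r<1$ consider $f_r(\zeta)=\zeta/\sqrt{1+r\zeta^4}$, and write $f_r=x+iy$. Since $\langle f_r^2\rangle=0$, we have $\langle x^2\rangle=\langle y^2\rangle=\langle|f_r|^2\rangle/2$. Also,
\[
\langle2|xy|\rangle=\langle|\im f_r^2|\rangle\le\Big\langle\frac{1-r}{|1+r\zeta^4|^2}\Big\rangle=\frac1{1+r}\le1.
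\]
Using $\max(ax^2,by^2)\ge ax^2+by^2-\sqrt{ab}\,|xy|$, we obtain
\begin{multline*}
\big\langle|f_r|^2-2\max(ax^2,by^2)\big\rangle\\
\le(1-a-b)\langle|f_r|^2\rangle+\sqrt{ab}.
\end{multline*}
By Fatou's lemma, $\langle|f_r|^2\rangle=\langle|1+r\zeta^4|^{-1}\rangle$ diverges as $r\to1$. Since $a+b>1$, we can fix $r$ so that the right side is negative. A small enough positive multiple of $f_r$ then satisfies Eq.~(\ref{contour}), because the remainder in $g$ is cubic.

Define $\kappa$ by $\langle g(f)\rangle=-4\kappa$. The function $g(f)+4\kappa$ is continuous with mean zero. By Fej\'er's theorem it is uniformly within $\kappa$ of a real trigonometric polynomial with mean zero. Write the latter as $2\re q(\zeta)$, where $q$ is a polynomial with $q(0)=0$. On the unit circle,
\begin{equation}
g(f)-2\re q\le-3\kappa. \label{flat}
\end{equation}
Let $\Omega$ be the set of angles where $g_X(f)\le g_Z(f)$, and set
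\begin{align*}
\ket{\psi_X}&=\int_\Omega\frac{d\theta}{2\pi}\,e^{-nq(\zeta)}\ket{\phi(f(\zeta))}^{\otimes n},\\
\ket{\psi_Z}&=-\int_{\Omega^c}\frac{d\theta}{2\pi}\,e^{-nq(\zeta)}\ket{\phi(f(\zeta))}^{\otimes n}.
\end{align*}
Write $\ket{\psi_0}=\ket{v_0}^{\otimes n}$. For some $\xi$ that is exponentially small in $n$, we have
\begin{equation}
\begin{gathered}
\psi_X-\psi_Z=\psi_0,\\
\|P_j^{1/2}\psi_j\|\le\xi,\qquad\|(I-P_j)^{1/2}\psi_0\|\le\xi.
\end{gathered}\label{split}
\end{equation}
The identity is Cauchy's formula. The first bound follows from Eqs.~(\ref{chernoff}) and (\ref{flat}) and the triangle inequality. The second is Hoeffding's inequality, since $\E_0t_j=0$.

These relations are all we need to build a logical qubit. Let $M_j=\|\psi_j\|$. Inserting $I=P_j+(I-P_j)$ gives $|\langle\psi_0|\psi_j\rangle|\le\xi+\xi M_j$. Hence
\[
1=\langle\psi_0|\psi_X-\psi_Z\rangle\le\xi(2+M_X+M_Z).
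\]
Since $|M_X-M_Z|\le1$, it follows that $1/M_j=O(\xi)$ and $M_X/M_Z=1+O(\xi)$. Take $N=\lceil M_X^2\ln2\rceil$ blocks and define
\[
\ket{\Phi_j}=(\ket{\psi_j}/M_j)^{\otimes N},\qquad Q_j=(I-P_j)^{\otimes N}.
\]
The $j$-readout returns $+1$ if no block clicks. This event has POVM element $Q_j$.

Let $c=|\langle\Phi_X|\Phi_Z\rangle|$. By Eq.~(\ref{split}), $\psi_X$ is within distance $1$ of the line through $\psi_Z$, and $\|P_X^{1/2}\psi_Z\|\ge1-2\xi$. Therefore
\begin{align*}
c^2&\ge(1-M_X^{-2})^N=\tfrac12-O(\xi),\\
\bra{\Phi_X}(I-Q_X)\ket{\Phi_X}&\le N\xi^2/M_X^2=O(\xi^2),\\
\bra{\Phi_Z}Q_X\ket{\Phi_Z}&\le e^{-N(1-2\xi)^2/M_Z^2}=\tfrac12+O(\xi).
\end{align*}
Up to a phase, write $\Phi_Z=c\,\Phi_X+\sqrt{1-c^2}\,\Phi^\perp$. The second line gives $Q_X\Phi_X=\Phi_X+O(\xi)$, so the third becomes
\[
c^2+(1-c^2)\bra{\Phi^\perp}Q_X\ket{\Phi^\perp}\le\tfrac12+O(\xi).
\]
With the first line this forces $c^2=1/2+O(\xi)$ and $\bra{\Phi^\perp}Q_X\ket{\Phi^\perp}=O(\xi)$.

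Thus, compressed to the span of $\Phi_X$ and $\Phi_Z$, the operator $Q_X$ is within $O(\xi)$ of the projector onto $\Phi_X$. The same argument applies to $Q_Z$ and $\Phi_Z$. Since $c^2=1/2+O(\xi)$, we can encode isometrically into this span so that $\ket0$ maps to $\Phi_Z$ and $\ket+$ maps to within $O(\xi)$ of $\Phi_X$, up to phases. Then $p_X,p_Z=O(\xi)$, which completes the construction.

In our first example a cell is one qubit. Let $Y\ket{v_0}=-\ket{v_0}$ and $\ket{v_1}=X\ket{v_0}$. The normalized state $\phi(z)$ has Bloch components $2\re z/(1+|z|^2)$ along $x$ and $2\im z/(1+|z|^2)$ along $z$. Let $t_X$ be the result of an $X$ measurement multiplied by the heralded value of $s_x$, and define $t_Z$ in the same way. Then Eq.~(\ref{cell}) holds with the constants of Eq.~(\ref{ab}). This completes the proofs of (i) and (ii).

This example extends from readout to computation. Fix one such code with small error rates, apply a uniformly random, recorded Pauli operator before encoding, and correct the output for it. Each readout then acts as an ideal measurement followed by an independent flip of the result. An outer Calderbank--Shor--Steane (CSS) code of linear distance \cite{CS} suppresses these flips exponentially in its length, and is itself read out by $X$ or $Z$ measurements. There are resource states that are universal under adaptive $X$ and $Z$ measurements alone \cite{Takeuchi}. Hence, throughout the region (\ref{main}), a computation on such a state of $m$ qubits can be run on an ideally prepared state of $O(m\log m)$ noisy qubits.

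In our second example a cell is three qubits, measured jointly. Using a small inner code to raise a threshold goes back to Ref.~\cite{DSS}. Let $\ket{D_k}$ be the uniform superposition of the three-bit strings of weight $k$, and take
\[
\ket{v_0}=\ket{D_1},\qquad\ket{v_1}=\ket{D_2}.
\]
The noise is loss and depolarization, with $0<s<1$, and we write $u=s^2$.

For a given loss pattern the surviving qubits are in the state $\rho+zT+\bar zT^\dagger+O(|z|^2)$. Here $\rho$ and $T$ are the images of $\ket{D_1}\bra{D_1}$ and $\ket{D_2}\bra{D_1}$. Define $L$ by $\rho L+L\rho=2T$, and measure $(L+L^\dagger)/2$ for $t_X$ or $i(L-L^\dagger)/2$ for $t_Z$. The operator $\rho$ preserves weight, while $T$ and $L$ raise it by one, so $\Tr\rho L=\Tr\rho L^2=\Tr LT=0$. It follows that Eq.~(\ref{cell}) holds with $a=b$, and that $a+b$ is the average over loss patterns of
\begin{equation}
\mathcal F=\Tr L^\dagger T=\sum_{k,l}\frac{2|T_{kl}|^2}{\lambda_k+\lambda_l}. \label{fisher}
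\end{equation}
The matrix elements are taken in an eigenbasis of $\rho$, with eigenvalues $\lambda_k$.

Suppose all three qubits survive, and let $c_\pm=(1\pm s)/2$. On strings of weight one, $\rho$ has diagonal entries $(c_+^3+2c_+c_-^2)/3$ and off-diagonal entries $uc_+/3$. On weight two, $c_+$ and $c_-$ are exchanged. The eigenvalues on $D_0,\dots,D_3$ are
\begin{align*}
\lambda_{0,3}&=(1\pm s)(1-u)/8,\\
\lambda_{1,2}&=(1\pm s)(3\mp2s+11u)/24.
\end{align*}
On the two-dimensional complements of $D_1$ and $D_2$ within their weight sectors, they are $(1-u)(3\pm s)/24$. Next,
\[
T=\frac{s^3}{3}\sum_i\ket{\bar e_i}\bra{e_i}+\frac s6\sum_i\ket1\bra0_i\otimes(I-u\,Z\otimes Z),
\]
where $e_i$ has a single $1$ at position $i$ and $\bar e_i$ is its complement. So $T$ takes $D_1$ to $D_2$ with amplitude $s(1+2u)/3$. It takes $D_0$ to $D_1$, and $D_2$ to $D_3$, with amplitude $s(1-u)/\sqrt{12}$. Between the two complements it is $s(1-u)/6$ times an isometry. These three contributions to Eq.~(\ref{fisher}) give
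\begin{equation}
\mathcal F_3=\frac{8u(1+2u)^2}{9(1+3u)}+\frac{12u(1-u^2)}{9+23u+16u^2}+\frac{4u(1-u)}9. \label{F3}
\end{equation}

If two qubits survive, $\rho$ has eigenvalues $(3\pm2s-u)/12$ on $\ket{00}$ and $\ket{11}$, and $(3+5u)/12$ on the symmetric state of weight one. The two nonzero elements of $T$ both equal $\sqrt2s/3$. If one qubit survives, $T=(2s/3)\ket1\bra0$. Hence
\[
\mathcal F_2=\frac{16u(3+2u)}{3(9+11u+4u^2)},\qquad\mathcal F_1=\frac{8u}9,
\]
and the noise is tolerable whenever
\begin{equation}
(1-\varepsilon)^3\mathcal F_3+3\varepsilon(1-\varepsilon)^2\mathcal F_2+3\varepsilon^2(1-\varepsilon)\mathcal F_1>1. \label{W}
\end{equation}

Without loss, the local threshold is $u=1/2$, and there
\[
\mathcal F_3=\frac{32}{45}+\frac9{49}+\frac19=\frac{2218}{2205}>1.
\]
At $p=0.295$ we have $u=0.497025$. The three terms of Eq.~(\ref{F3}) then exceed $0.7051$, $0.1841$ and $0.1111$, so their sum still exceeds $1$. Smaller $p$ is covered because the readout can add noise. This proves (iv). The advantage persists with some loss: on the local threshold at $\varepsilon=0.1$, where $u=5/9$, the left side of Eq.~(\ref{W}) exceeds $1.001$.

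Some numbers show the size of these effects. Table~\ref{tab} compares Eq.~(\ref{main}) with random CSS codes read out qubit by qubit, which work when $(1-\varepsilon)[1-h_2(p/2)]>1/2$ (compare Ref.~\cite{SP}). It also compares Eq.~(\ref{upper}) with the no-cloning bound $(1-\varepsilon)(2-3p)\le1$. That bound comes from mixing the optimal cloner \cite{Bruss} with sending the qubit to one of two receivers. Equation~(\ref{upper}) is strictly stronger for every $0<\varepsilon<1/2$, because $6s^2/(2+s)<3s-1$ for $2/3<s<1$.

\begin{table}[htb]
\begin{ruledtabular}
\begin{tabular}{ccccc}
&\multicolumn{2}{c}{Local readout}&\multicolumn{2}{c}{Upper bound, any readout}\\
$\varepsilon$&Random CSS&Exact, (\ref{main})&Eq.~(\ref{upper})&No-cloning\\
\hline
0&0.220&0.293&0.333&0.333\\
0.2&0.145&0.209&0.242&0.250\\
0.4&0.049&0.087&0.103&0.111\\
0.49&0.0037&0.0099&0.0118&0.0131
\end{tabular}
\end{ruledtabular}
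\caption{Threshold values of the depolarizing rate $p$, evaluated from the formulas in the text.}\label{tab}
\end{table}

At loss rate $1/2-\delta$ with $\delta$ small, the local threshold is $p=\delta+O(\delta^2)$. Random CSS codes reach only order $\delta/\log(1/\delta)$, and no decoder can exceed $6\delta/5+O(\delta^2)$. At $p=10^{-3}$, the two-level tree studied in Ref.~\cite{RRM} begins to amplify errors at about $10\%$ loss. By Eq.~(\ref{main}), other codes suppress errors arbitrarily well at $49.8\%$ loss, while no local scheme does so at $49.9\%$.

These results have three limitations. First, like those of Ref.~\cite{RRM}, they assume perfect state preparation, so they are not fault-tolerance thresholds. Gate failure enters only as heralded damage to code qubits. Growing the state with non-deterministic gates is a separate problem, treated in Refs.~\cite{Li,Fujii}. Second, our codes are very large near threshold, and we do not propose them for practical use. Third, the threshold for depolarization with unrestricted readouts remains undetermined. We have shown only that it lies between the bounds of (i) and (iv) and that of (iii).

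The tradeoff identified in Ref.~\cite{RRM} is therefore present in every scheme, but it does not confine us to modest loss. When qubits are measured one at a time, depolarization at rate $p$ has exactly the same effect on the threshold as an extra loss of $2p-p^2$. Doing better requires going beyond such readouts, and joint measurements on three qubits are enough.

\end{document}
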